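\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\of}{\overline f}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the logarithmic error estimate in periodic
homogenization of scalar ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We give an elementary proof of the Ibrahim--Monneau error
estimate for the homogenization of $u_t=f(u/\eps,t/\eps,u,t)$. Earlier proofs
go through a quantitative stability result for the effective slope. We remove
this step by freezing the slow variables at a point given by the mean value
theorem. The resulting bound is explicit, and holds for all times and all
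$0<\eps<1$.}

\section{Introduction}

\subsection{The ODE and its homogenized limit}

We are concerned with the behavior, for small $\eps>0$, of the solution of
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u^\eps_t=f\left(\frac{u^\eps}{\eps},\frac t\eps,u^\eps,t\right),\quad t>0,\\
&u^\eps(0)=u_0\in\R.
\end{aligned}
\right.
\end{equation}
The hypotheses on $f:\R^4\to\R$ are those of Ibrahim and Monneau \cite{IM}:
\begin{itemize}
\item (A1) {\bf Regularity:} $|f(X)|\le\beta$ and
$|f(X)-f(Y)|\le\alpha\sum_{i=1}^4|X_i-Y_i|$ for all $X,Y\in\R^4$;
\item (A2) {\bf Periodicity:} $f(v,\tau,u,t)$ has period $1$ in $v$ and in
$\tau$;
\item (A3) {\bf Monotonicity:} $f(v,\tau,u,t)\le f(v,\tau,u',t)$ whenever
$u\ge u'$.
\end{itemize}
We leave aside the trivial case of a constant $f$, so that $\alpha>0$, and we
write throughout
$$\xi=1+2\beta.$$
The limit equation is found by holding the slow variables $(u,t)$ fixed.

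\begin{proposition}\label{slope}\textbf{(The effective slope).}
For each $(u,t)\in\R^2$, the limit
$\of(u,t)=\lim_{\tau\to\infty}v(\tau)/\tau$ exists and is the same for all
solutions $v$ of
\begin{equation}\label{cell}
v_\tau=f(v,\tau,u,t).
\end{equation}
The function $\of$ is continuous on $\R^2$, and $|\of|\le\beta$.
\end{proposition}
Peano's theorem then provides a solution $u^0\in C^1([0,\infty))$ of the
homogenized problem
\begin{equation}\label{hom}
\left\{
\begin{aligned}
&u^0_t=\of(u^0,t),\quad t>0,\\
&u^0(0)=u_0.
\end{aligned}
\right.
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thm}\textbf{(Error estimate).}
Assume (A1)--(A3). Let $u^\eps$ solve (\ref{main}), and let $u^0$ be any
solution of (\ref{hom}). Then, for all $0<\eps<1$ and $t\ge0$,
\begin{equation}\label{point}
|u^\eps(t)-u^0(t)|\le\xi\left(\eps+\frac{(1+2\alpha)\,t}{|\log\eps|}\right).
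\end{equation}
In particular, for all $C>0$ and $T\ge C\eps|\log\eps|$,
\begin{equation}\label{error}
\|u^\eps-u^0\|_{L^\infty(0,T)}\le\frac{cT}{|\log\eps|}
\quad\mbox{with}\quad c=(1+2\beta)\left(1+2\alpha+\frac1C\right).
\end{equation}
\end{theorem}
Inequality (\ref{error}) is the main theorem of \cite{IM} (Theorem 1.5 there),
with an explicit constant. Inequality (\ref{point}) also contains the
$O(\eps)$ bound for $t\le\eps|\log\eps|$ stated by Ni
\cite[Theorem 1.2]{Ni}. Letting $\eps\to0$ in (\ref{point}) shows that $u^0$
is unique.

The statement in \cite{IM} is written for $\eps>0$, but is proved there under
the convention that the arguments of all logarithms are less than $1$. Nothing
is lost by taking $\eps<1$. For $1<\eps\le\eps_0$, the trivial bound
$|u^\eps-u^0|\le2\beta t$ gives the estimate with $c=2\beta\log\eps_0$, and
part (i) of the next example shows that no constant serves for all $\eps>1$.

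\begin{example}\label{ex}
Let $d(x)={\rm dist}(x,\Z)$ and $u_0=0$. Both functions below satisfy
(A1)--(A3) with $\alpha=\beta=1$.
\begin{itemize}
\item[(i)] If $\eps>1$ and $f=d(\tau-t/\eps)$, then $u^0(t)-u^\eps(t)=t/4$.
\item[(ii)] If $0<\eps<1$ and $f=d(v)+\eps\,d(\tau-t/\eps)$, then
$u^0(t)-u^\eps(t)\ge t/(4+2|\log\eps|)$.
\end{itemize}
\end{example}
By part (ii), in which $f$ depends on $\eps$, a bound that is uniform over all
$f$ with given $\alpha,\beta$ cannot have a better rate than (\ref{error}),
even for fixed $T$.

\subsection{Brief review of earlier proofs}

The homogenization of ODEs goes back to Piccinini \cite{Pi}. We know of two
proofs of the rate (\ref{error}). Ibrahim and Monneau \cite{IM} first show, by
means of a supersolution built from the flow, that adding a small constant
$\gamma$ to $f$ moves $\of$ by $O(1/|\log\gamma|)$. They deduce a logarithmic
modulus of continuity for $\of$, and then compare both $u^\eps$ and $u^0$ with
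an Euler scheme for (\ref{hom}).

The work closest to ours is that of Ni \cite[Section 2.2]{Ni}, who dispenses
with the Euler scheme. Ni starts from the last time at which $u^\eps=u^0$,
divides the remaining time into short intervals, and uses (A3) to replace
$u^\eps$ by $u^0$ in the third argument of $f$. We keep this outline. (A last
zero is also used in the proof of \cite[Proposition 4.1]{IM}.) On each
interval, Ni freezes the slow variables at the left endpoint and adds a
constant to the frozen equation to obtain a barrier. One then has to compare
different effective slopes, and the logarithmic modulus of $\of$ is again
proved beforehand.

The new point here is the choice of the freezing time. On any interval $[a,b]$,
the mean value theorem gives a time $s$ such that
$$u^0(b)-u^0(a)=(b-a)\,\of(u^0(s),s).$$
The equation frozen at $(u^0(s),s)$ thus has \emph{exactly} the right effective
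slope, and two effective slopes never have to be compared. The stability
result, the modulus of continuity, the perturbed equations and the accompanying
smallness conditions all disappear.

The two remaining ingredients are classical. The first is Poincar\'e's bound
for the rotation number (see \cite[Section 11.1]{KH}), which appears as
\cite[Proposition 2.1]{IM} and \cite[Theorem 1.1]{Ni}; we reprove it by the
usual circle map argument. The second is one application of Gronwall's lemma
over a fast time of order $|\log\eps|$. This device is familiar in averaging
theory, and it is also the mechanism behind the logarithmic moduli of
continuity in \cite{IM,Ni} and in the work of Gorodetski and Kleptsyn
\cite{GK}.

\subsection{Plan of the paper}

Section \ref{s2} treats the frozen equation and proves Proposition
\ref{slope}. Section \ref{s3} bounds the growth of the error over one time
interval, and Theorem \ref{thm} follows by summation in Section \ref{s4}.
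Example \ref{ex}, which the proof does not use, is checked in the Appendix.

\section{Ergodicity and the effective slope}\label{s2}

\begin{proposition}\label{ergo}\textbf{(Poincar\'e's bound).}
Fix $(u,t)\in\R^2$. There is $\lambda\in[-\beta,\beta]$ such that every
solution $v:\R\to\R$ of (\ref{cell}) satisfies
\begin{equation}\label{poinc}
|v(\tau+\theta)-v(\tau)-\lambda\theta|\le\xi
\quad\mbox{for all}\quad\tau\in\R,\ \theta\ge0.
\end{equation}
\end{proposition}
\textbf{Proof.} By (A1), solutions of (\ref{cell}) are global, are
$\beta$-Lipschitz, and do not cross. Fix $v$, $\tau$ and an integer $n\ge1$,
and set $p=\lfloor v(\tau+n)-v(\tau)\rfloor$. The inequalities
$$v+p\le v(\cdot+n)\le v+p+1$$
hold at time $\tau$. By (A2) all three functions are solutions, so the
inequalities hold at all times. Hence $kp\le v(kn)-v(0)\le k(p+1)$ for all
integers $k\ge1$. As $v$ is Lipschitz, this gives
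$$\frac pn\le\liminf_{\sigma\to\infty}\frac{v(\sigma)}\sigma
\le\limsup_{\sigma\to\infty}\frac{v(\sigma)}\sigma\le\frac{p+1}n.$$
Since $n$ is arbitrary, $v(\sigma)/\sigma$ has a limit
$\lambda\in[-\beta,\beta]$. Any other solution stays between $v-m$ and $v+m$
for some integer $m$, and so yields the same limit.

Both $n\lambda$ and $v(\tau+n)-v(\tau)$ belong to $[p,p+1]$. The left side of
(\ref{poinc}) is therefore at most $1$ when $\theta$ is an integer, and a
fractional part of $\theta$ adds at most $2\beta$. $\hfill\Box$

\bigskip
\noindent\textbf{Proof of Proposition \ref{slope}.} We have
$\of(u,t)=\lambda$, and only continuity is left to check. Let $v(\tau;u,t)$ be
the solution of (\ref{cell}) that vanishes at $\tau=0$. The functions
$(u,t)\mapsto v(n;u,t)/n$ are continuous, by continuous dependence on
parameters. By (\ref{poinc}), they converge uniformly to $\of$ as
$n\to\infty$. $\hfill\Box$

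\section{Error estimate on one interval}\label{s3}

From now on we write $E=u^\eps-u^0$.

\begin{proposition}\label{basic}\textbf{(Growth of the error).}
Let $0\le a<b$ and $h=b-a$. If $E\ge0$ on $[a,b]$, then
\begin{equation}\label{step}
E(b)-E(a)\le\xi\eps\left(1+h\,e^{\alpha h/\eps}\right).
\end{equation}
\end{proposition}
\textbf{Proof.} We compare $u^0$, and then $u^\eps$, with one solution of a
frozen equation.

\medskip
\noindent{\bf Step 1: Freezing at a mean value point.}

\medskip
\noindent Choose $s\in(a,b)$ with $u^0(b)-u^0(a)=h\,\of(u^0(s),s)$, and let
$w$ solve
$$w_t=f\left(\frac w\eps,\frac t\eps,u^0(s),s\right),\qquad w(a)=u^\eps(a).$$
Proposition \ref{ergo}, applied to $v(\tau)=w(\eps\tau)/\eps$, gives
$$w(b)-w(a)\le h\,\of(u^0(s),s)+\xi\eps=u^0(b)-u^0(a)+\xi\eps.$$
In terms of $z=u^\eps-w$, which vanishes at $a$, this reads
\begin{equation}\label{red}
E(b)-E(a)\le\xi\eps+z(b).
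\end{equation}

\noindent{\bf Step 2: An upper bound for $z(b)$.}

\medskip
\noindent For $t\in[a,b]$ we have $u^\eps(t)\ge u^0(t)$ and
$|u^0(t)-u^0(s)|+|t-s|\le(\beta+1)h\le\xi h$. By (A3) and then (A1),
$$z_t\le f\left(\frac{u^\eps}\eps,\frac t\eps,u^0(t),t\right)
-f\left(\frac w\eps,\frac t\eps,u^0(s),s\right)
\le\frac\alpha\eps\bigl(|z|+\xi\eps h\bigr).$$
If $z(b)\le0$, then (\ref{red}) already gives (\ref{step}). Otherwise, let
$a'$ be the last zero of $z$ in $[a,b]$. On $[a',b]$ we have $|z|=z$, so
$(z+\xi\eps h)e^{-\alpha t/\eps}$ is non-increasing there. Thus
$z(b)\le\xi\eps h\,e^{\alpha h/\eps}$, and (\ref{red}) again gives
(\ref{step}). $\hfill\Box$

\section{Proof of the rate of convergence}\label{s4}

\textbf{Proof of Theorem \ref{thm}.} Fix $t>0$ with $E(t)\ne0$. Replacing $f$
by $-f(-v,\tau,-u,t)$ and $u_0$ by $-u_0$ preserves (A1)--(A3), and turns
$\of$, $u^\eps$, $u^0$ into $-\of(-u,t)$, $-u^\eps$, $-u^0$. We may therefore
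assume that $E(t)>0$.

Since $E(0)=0$, the function $E$ has a last zero $t_0$ in $[0,t]$, and $E\ge0$
on $[t_0,t]$. Divide $[t_0,t]$ into
$$n=\left\lceil\frac{2\alpha t}{\eps|\log\eps|}\right\rceil$$
intervals of equal length $h$. Then $h\le t/n\le\eps|\log\eps|/(2\alpha)$, and
so $e^{\alpha h/\eps}\le\eps^{-1/2}$. Adding the $n$ inequalities
(\ref{step}), we obtain
$$E(t)\le\xi\left(n\eps+nh\sqrt\eps\right)
\le\xi\left(\eps+\frac{2\alpha t}{|\log\eps|}+t\sqrt\eps\right).$$
This proves (\ref{point}), because $\sqrt\eps\,|\log\eps|\le2/e<1$ for
$0<\eps<1$. Inserting $t\le T$ and $\eps\le T/(C|\log\eps|)$ in (\ref{point})
gives (\ref{error}). $\hfill\Box$

\begin{rem}
The Lipschitz bound in (A1) was only applied to pairs of points with the same
$\tau$. The proof therefore also covers the variant mentioned in \cite{IM},
where $f$ is bounded, continuous, and Lipschitz in $(v,u,t)$ uniformly in
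$\tau$.
\end{rem}

\section{Appendix: proof of Example \ref{ex}}

In both cases $f(0,t/\eps,0,t)=0$, so that $u^\eps\equiv0$. The integral of
$d$ over any interval of length $1$ is $1/4$. In case (i), this gives
$\of\equiv1/4$ and $u^0(t)=t/4$.

In case (ii), a solution $v$ of (\ref{cell}) satisfies $v_\tau\ge d(v)\ge0$,
and gains at least $\eps/4$ in every unit of time. For $k\in\Z$, it therefore
crosses each of $[k,k+\eps/4]$ and $[k+1-\eps/4,k+1]$ in time at most $1$. It
crosses the interval between them in time at most
$$\int_{\eps/4}^{1-\eps/4}\frac{dx}{d(x)}=2\log\frac2\eps.$$
Going from $k$ to $k+1$ thus takes time at most $4+2|\log\eps|$. Hence
$\of\ge1/(4+2|\log\eps|)$ everywhere, and we conclude by integrating
(\ref{hom}). $\hfill\Box$

\end{document}
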